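\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\LL}{\mathbf L}
\newcommand{\fO}{\mathfrak O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ztop}{Z_{f,\mathrm{top}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Real}{Re}

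\title{The smallest poles of topological and $p$-adic zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
In 2004, Segers and Veys predicted that if the local topological zeta function
of a holomorphic germ in $n$ variables has a pole less than $-(n-1)/2$, then
this pole equals $-(n-1)/2-1/h$ for an integer $h\ge 2$. This was known for
$n\le 3$. We prove it in all dimensions, together with Segers's analogous
prediction for Igusa's zeta functions over arbitrary $p$-adic fields. For
$n\ge3$, the topological zeta function has such a pole precisely when the germ
is a simple singularity, and $h$ is then its Coxeter number. This completes the
determination of all poles of topological zeta functions in a given dimension.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{2020 Mathematics Subject
Classification.} 14B05, 11S40, 11D79, 14E18, 32S25.}}

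\section{Introduction}

\paragraph{Topological zeta functions and their poles.}
Let $f$ be a non-zero holomorphic germ at the origin of $\CC^n$ with $f(0)=0$.
Choose an embedded resolution $\varrho$ of $f^{-1}(0)$ which is a composition of
blow-ups. Let $E_i$ ($i\in J$) be the irreducible components of the zero set of
$f\circ\varrho$, and let $N_i$ and $\nu_i-1$ be the orders of $f\circ\varrho$
and of the Jacobian of $\varrho$ along $E_i$. For $I\subset J$, let $E_I^\circ$
consist of those points of $\varrho^{-1}(0)$ which lie on $E_i$ precisely for
$i\in I$. The \textbf{topological zeta function} of $f$, due to Denef and
Loeser~\cite{DL92}, is
\begin{equation}\label{eq:top}
\Ztop(s):=\sum_{I\subset J}\chi(E_I^\circ)\prod_{i\in I}\frac1{N_is+\nu_i}.
\end{equation}
It does not depend on $\varrho$. Typically, most of the numbers $-\nu_i/N_i$
fail to be poles, for reasons which are well understood only for $n=2$. Let
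$\cP_n$ be the set of all poles of all the functions $\Ztop(s)$ in $n$
variables. For a $p$-adic field $K$, let $\cP_n^K$ be the set of real parts of
poles of Igusa's zeta functions $\int_X|f|^s$, where $f$ is analytic on a
compact open set $X\subset K^n$.

\paragraph{Previous work on the smallest poles.}
Segers and Veys~\cite{SV04} proved that
\begin{equation}\label{eq:conj}
\cP_n\cap\Bigl(-\infty,-\frac{n-1}2\Bigr)
=\Bigl\{-\frac{n-1}2-\frac1h : h=2,3,\dotsc\Bigr\}
\end{equation}
for $n=2,3$, and they predicted the same for all $n$, see \cite[(1.5)]{SV04}.
Segers obtained the corresponding results, and made the corresponding prediction,
for $\cP_n^K$, see \cite[(1.4)]{Seg06a}. These proofs follow a resolution one
blow-up at a time. In arbitrary dimension, Segers~\cite{Seg06b} later used
divisibility properties of numbers of solutions of congruences to exclude poles
with real part less than $-n/2$; see \cite{SVV07} for a motivic version. In the
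other direction, Lemahieu, Segers, and Veys~\cite{LSV06} showed that $\cP_n$
contains the right-hand side of \eqref{eq:conj} and every rational number in
$[-(n-1)/2,0)$. For $n\ge4$, the interval between $-n/2$ and $-(n-1)/2$ has, to
our knowledge, remained undecided. Small poles of zeta functions counting
subalgebras are the subject of the recent papers \cite{Reu26,PR26}.

\paragraph{Denominators and the limit ``$q\to1$''.}
We adopt the point of view of Rossmann~\cite{Ros16}. Building on \cite{DL92}, he
treats topological zeta functions of unipotent groups as constant terms of
expansions in $q-1$, and he locates their poles by estimating integrals before
passing to the limit, see \cite[\S3.1, Prop.~4.8]{Ros16}. His estimates are
Archimedean and bound poles from above. To bound them from below, we instead
estimate the powers of $q$ in denominators, as in \cite{Seg06b}. For instance,
for $f=x_1x_4-x_2x_3$,
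\[
\int_{\ZZ_p^4}|f|^s=\frac{(1-p^{-1})(1-p^{-2})}{(1-p^{-1-s})(1-p^{-2-s})}
=\frac2{(s+1)(s+2)}+\mathcal O(p-1).
\]
The pole at $-2$ reflects the fact that the coefficient of $p^{-ms}$ has
denominator roughly $p^{2m}$.

Applied to a hyperplane section of $f$, Segers's estimate produces the desired
number $(n-1)/2$. However, integrating over a family of sections can create new
denominators. Our main observation is that, close to a given point, the relevant
volumes do not change when the coordinate defining the section is multiplied by
a unit near $1$. All that remains is then a sum over the valuation of this
coordinate, which can be controlled by a suitable system of weights. Such
weights exist for every singularity which is not simple.

\paragraph{The smallest poles in arbitrary dimension.}
This article proves both predictions for all $n$ and identifies the
singularities responsible for the poles in question. After collecting tools in
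\S\ref{s:local} and constructing weights in \S\ref{s:weights}, we show in
\S\ref{s:top} that for $n\ge3$, the function $\Ztop(s)$ has a pole less than
$-(n-1)/2$ if and only if $f$ is a singularity of type $A$, $D$, or $E$
(Theorem~\ref{thm:top}). The pole is then unique, simple, and equal to
$-(n-1)/2-1/h$, where $h$ is the Coxeter number. In view of \cite{LSV06}, it
follows that
\[
\cP_n=\Bigl\{-\frac{n-1}2-\frac1h:h=2,3,\dotsc\Bigr\}\cup
\Bigl(\QQ\cap\Bigl[-\frac{n-1}2,0\Bigr)\Bigr)\qquad(n\ge2).
\]
In \S\ref{s:padic}, we treat Igusa's zeta functions, with arbitrary characters
and without any restriction on the $p$-adic field (Theorem~\ref{thm:padic}). As
a consequence, in the absence of simple singularities, the exponent $nm/2$ in
Segers's theorem on congruences modulo $\pi^m$ improves to $(n+1)m/2$, up to a
constant (Corollary~\ref{cor:congruence}). We close with two questions in
\S\ref{s:questions}.

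\section{Local zeta functions and denominators}\label{s:local}

We recall two kinds of volumes and explain how bounds for their denominators
restrict poles. From now on, $n\ge3$ and
\[
\lambda:=\frac{n-1}2\ge1.
\]

\subsection{Volumes}\label{ss:volumes}

\paragraph{The arithmetic case.}
Let $K$ be a finite extension of $\QQ_p$ with valuation ring $\fO$, uniformiser
$\pi$, and residue field of size $q$. Write $|z|=q^{-\ord z}$ and
$\ac z=z\pi^{-\ord z}$. Let $\mu$ be the Haar measure on $K^k$ with
$\mu(\fO^k)=1$, and let $\fO\langle y\rangle$ be the ring of power series in
$y=(y_1,\dotsc,y_k)$ over $\fO$ whose coefficients tend to zero. Let
$X\subset K^n$ be compact and open, and let $f\colon X\to K$ be analytic and not
identically zero on any non-empty open set. For a continuous character $\omega$
of $\fO^\times$, \textbf{Igusa's zeta function} is
\[
Z_X(s,\omega):=\int_X\omega(\ac f)\,|f|^s\,\mathrm d\mu.
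\]
It is a rational function in $T=q^{-s}$ whose non-zero poles in $T$ are roots of
polynomials $1-q^{-\nu}T^N$ with $\nu,N\in\NN$; see \cite{Igu00} and
\cite[(2.2)]{Seg06a}.

\paragraph{The geometric case.}
Let $\fO=\CC[\![t]\!]$. Let $\cM$ be obtained from the Grothendieck ring
$K_0$ of complex varieties by inverting the class $\LL$ of the affine line. If
$B$ is a variety and $A\subset B\times\fO^k$ is the preimage of a constructible
set $A_l\subset B\times(\fO/t^l)^k$, let $\mu(A):=[A_l]\LL^{-kl}\in\cM$. Write
$\cL=(t\fO)^n$. For a germ $f$ as in the introduction, the formula of Denef and
Loeser \cite[\S3.3]{DL01} reads
\begin{equation}\label{eq:DL}
\LL^n\sum_{m=1}^\infty\mu\{\gamma\in\cL:\ord f(\gamma)=m\}\,T^m
=\sum_{I\subset J}[E_I^\circ]\prod_{i\in I}\frac{\LL-1}{\LL^{\nu_i}T^{-N_i}-1}.
\end{equation}
It is stated in \cite{DL01} for regular functions. Its proof by change of
variables only involves formal arcs through the origin and applies equally to
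holomorphic germs; cf.~\cite{Nic09}.

Let $q$ now be a variable. The virtual Poincar\'e polynomial is a ring
homomorphism $K_0\to\ZZ[q^{1/2}]$ which sends $\LL$ to $q$ and which specialises
to $\chi$ at $q^{1/2}=1$. We let $W_f(T)\in\QQ(q^{1/2})(T)$ denote the image of
\eqref{eq:DL} under it. Statements made for both cases at once are to be read
with $\pi=t$ and $q=\LL$ in the geometric one.

\begin{defn}
Let $e$ be a real number. A volume $V$ has \textbf{depth at most $e$} if
$q^{\lfloor e\rfloor}V$ belongs to $\ZZ$ (arithmetic case) or to the image of
$K_0$ in $\cM$ (geometric case).
\end{defn}

Finite sums and differences preserve a bound for the depth, and multiplication
by $q^{-a}$ adds $a$ to it.

\subsection{Poles before and after the limit}

\begin{lemma}[{Cf.~\cite[\S3]{Seg06b}}]\label{lem:poles}
Let $F$ be a field with a real-valued additive valuation $v$. Let
$W=\sum_m a_mT^m\in F(\!(T)\!)$ be rational, and suppose that
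$v(a_m)\ge-\lambda m-C$ for some $C$ and all $m$. Then $W$ has no pole
$T_0\in F^\times$ with $v(T_0)>\lambda$.
\end{lemma}
\begin{proof}
Write $W=P/Q$ for coprime polynomials. The series $W$ converges at $T_0$ in the
completion of $F$. Hence, $Q(T_0)=0$ would imply $P(T_0)=0$.
\end{proof}

The next lemma says that poles cannot appear in the limit ``$q\to1$''. It is a
variant of \cite[Thm~2.2]{DL92}, and its proof uses the expansions from
\cite[\S3.1]{Ros16}.

\begin{lemma}\label{lem:limit}
Let $s_0\in\QQ$. The order of $s_0$ as a pole of $\Ztop(s)$ is at most the order
of $q^{-s_0}$ as a pole of $W_f(T)$. Moreover, $\Ztop(0)$ is the value of
$W_f(1)$ at $q^{1/2}=1$.
\end{lemma}
\begin{proof}
Choose an even $b\in\NN$ with $bs_0\in\ZZ$, let $r=q^{1/b}$, and let $\Lambda$
be the localisation of $\QQ[r]$ at the ideal $(r-1)$. Define a local parameter
$y$ at $T=q^{-s_0}$ by $T^{-1}=q^{s_0}(1+(q-1)y)$. For $i\in J$ and
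$\alpha=N_is_0+\nu_i$,
\[
\frac{q^{\nu_i}T^{-N_i}-1}{q-1}
=\frac{q^\alpha-1}{q-1}+q^\alpha\,\frac{(1+(q-1)y)^{N_i}-1}{q-1}\in\Lambda[y]
\]
reduces to $\alpha+N_iy$ modulo $r-1$. If $\alpha\ne0$, then the constant term
of this polynomial is a unit of $\Lambda$. If $\alpha=0$, then the constant term
is zero and the coefficient of $y$ is a unit. In either case, the polynomial is
invertible in $\Lambda(\!(y)\!)$. By comparing \eqref{eq:top} and \eqref{eq:DL},
we see that the Laurent expansion of $W_f$ in $y$ has coefficients in $\Lambda$
and reduces to that of $\Ztop(s_0+y)$. Both claims follow.
\end{proof}

\subsection{Segers's estimate}

Let $y=(y_1,\dotsc,y_k)$. In the arithmetic case, let $G\in\fO\langle y\rangle$.
In the geometric case, let $G\in\CC[B][y][\![t]\!]$ for an affine variety $B$ of
parameters; the sets below are then subsets of $B\times\fO^k$. We write
$\ord\nabla G$ for the least order of a partial derivative
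$\partial G/\partial y_i$.

Suppose that $\ord\nabla G(y^0)=j<\rho$. Then $\ord\nabla G=j$ on the whole ball
$y^0+\pi^\rho\fO^k$, and
\[
G(y^0+\pi^\rho\eta)=G(y^0)+\pi^{\rho+j}\bigl(\ell(\eta)+\pi H(\eta)\bigr),
\]
where $H$ is integral and $\ell$ is a linear form which is non-zero modulo
$\pi$. By solving for the digits of $\eta$ one at a time, we obtain Hensel's
lemma in the following form:
\begin{itemize}
\item[(H)] For $m\ge\rho+j$, the set
$\{y\in y^0+\pi^\rho\fO^k:\ord G(y)\ge m\}$ is empty if $\ord G(y^0)<\rho+j$,
and it has volume $q^{-k\rho-(m-\rho-j)}$ otherwise.
\end{itemize}
In the geometric case, (H) holds in families. Indeed, over the set of parameters
and centres $y^0$ for which a given coefficient of $\ell$ is a unit, each step
solves a linear equation for one coordinate. The truncated solutions thus form
the product of this set with an affine space.

The arithmetic case of the following is \cite[Thm~2.3]{Seg06b}. We repeat the
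argument since we need the geometric case with parameters; cf.~\cite{SVV07}.

\begin{lemma}\label{lem:segers}
If $k\ge2$ and $m\ge0$, then $\mu\{\ord G\ge m\}$ has depth at most $k(m+1)/2$.
\end{lemma}
\begin{proof}
Let $r=\lceil m/2\rceil$. The set defined by $\ord\nabla G\ge r$ and
$\ord G\ge m$ is a union of balls $y^0+\pi^r\fO^k$, so its volume has depth at
most $kr\le k(m+1)/2$. If $j<r$, then $2j+1\le m$. By (H) with $\rho=j+1$, the
volume of the set defined by $\ord\nabla G=j$ and $\ord G\ge m$ has depth at
most
\[
k(j+1)+m-2j-1=m+(k-2)j+k-1\le k(m+1)/2.\qedhere
\]
\end{proof}

\section{Weights}\label{s:weights}

In this section, $F$ is either $\CC$ or a $p$-adic field, and $f$ is a non-zero
convergent power series in $n$ variables over $F$ with $f(0)=0$. We show that a
singular $f$ admits weights suitable for our estimates unless it is simple.

We call $f$ \textbf{simple} if, after a formal change of coordinates over an
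algebraic closure of $F$, it becomes $g(x,y)+z_1^2+\dotsb+z_{n-2}^2$ for one of
the polynomials $g$ in Table~\ref{tab:ADE}. For $F=\CC$, the change of
coordinates can be chosen holomorphic. The number $h$ in the table is the
\textbf{Coxeter number} of $f$. In each row, the two weights add up to
$1/2+1/h$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
\hline
type & $g(x,y)$ & weights of $x,y$ & $h$\\
\hline
$A_k$ ($k\ge1$) & $x^{k+1}+y^2$ & $\frac1{k+1},\frac12$ & $k+1$\\
$D_k$ ($k\ge4$) & $x^2y+y^{k-1}$ & $\frac{k-2}{2k-2},\frac1{k-1}$ & $2k-2$\\
$E_6$ & $x^3+y^4$ & $\frac13,\frac14$ & $12$\\
$E_7$ & $x^3+xy^3$ & $\frac13,\frac29$ & $18$\\
$E_8$ & $x^3+y^5$ & $\frac13,\frac15$ & $30$\\
\hline
\end{tabular}
\caption{The simple singularities}\label{tab:ADE}
\end{table}

\begin{defn}
A \textbf{weighting} of $f$ is a pair $(w,d)\in\NN_0^n\times\NN$ such that
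$\langle w,\alpha\rangle\ge d$ for each monomial $x^\alpha$ of $f$. Its
\textbf{ratio} is $|w|/d$, where $|w|=w_1+\dotsb+w_n$. Its \textbf{initial form}
is the sum of the terms of $f$ with $\langle w,\alpha\rangle=d$.
\end{defn}

Note that we allow zero weights. The following is extracted from Arnold's
classification \cite[Vol.~I, \S16]{AGV}; similar case distinctions appear in
\cite[\S2]{SV04}.

\begin{prop}\label{prop:weights}
Let $f$ be singular at the origin. After an analytic change of coordinates over
$F$, one of the following holds.
\begin{enumerate}
\item\label{w:small} $f$ has a weighting of ratio at most $\lambda$.
\item\label{w:simple} $f$ is simple, and it has a weighting with positive
weights and ratio $\lambda+1/h$ whose initial form has no critical point other
than the origin.
\end{enumerate}
\end{prop}
\begin{proof}
We use rational weights and $d=1$. By the splitting lemma, we may assume that
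$f=a_1z_1^2+\dotsb+a_{n-r}z_{n-r}^2+g$, where $a_i\in F^\times$ and $g$ is a
series of order at least~$3$ in the other $r$ variables. Give each $z_i$ weight
$1/2$. For (\ref{w:small}), the other weights must add up to at most $(r-1)/2$.
If the initial form is, over an algebraic closure, one of the normal forms
above, then $f$ is simple of the same type \cite[Vol.~I, \S12]{AGV} and
(\ref{w:simple}) holds.

If $r=0$, we get $A_1$. If $r=1$ and $g$ has finite order $k+1$, we get $A_k$.
If $r=1$ and $g=0$, use the weight $0$. If $r\ge3$, use the weights $1/3$,
noting that $r/3\le(r-1)/2$.

Let $r=2$, and let $g_3$ be the cubic part of $g(x,y)$. If $g_3=0$, use the
weights $(1/4,1/4)$. If $g_3$ is square-free, we get $D_4$. Otherwise, its
repeated factor is defined over $F$, so we may assume that $g_3=ax^2y$ or
$g_3=ax^3$ with $a\ne0$.

Suppose that $g_3=ax^2y$. Then
$\frac{\partial g}{\partial x}(y\eta,y)=y^2(2a\eta+y\psi(\eta,y))$ for a
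convergent series $\psi$. By the implicit function theorem, the second factor
vanishes for a convergent series $\eta=\eta(y)$ with $\eta(0)=0$. After
replacing $x$ by $x+y\eta(y)$, we have $g=x^2A(x,y)+C(y)$, where $A-ay$ has
order at least $2$ and $C$ has order at least $4$. If $C=0$, use the weights
$(1/2,0)$. If $C$ has order $k-1$, we get $D_k$.

Finally, suppose that $g_3=ax^3$. If one of $y^4$, $xy^3$, $y^5$ occurs in $g$,
then the first of these which does so yields $E_6$, $E_7$, or $E_8$,
respectively. If none of them occurs, use the weights $(1/3,1/6)$.
\end{proof}

\section{Topological zeta functions}\label{s:top}

We now work in the geometric case and prove the prediction of Segers and Veys in
the following stronger form.

\begin{thm}\label{thm:top}
Let $n\ge3$ and let $f$ be a non-zero holomorphic germ at $0\in\CC^n$ with
$f(0)=0$.
\begin{enumerate}
\item\label{t:nonsimple} If $f$ is not simple, then $\Ztop(s)$ has no pole less
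than $-\lambda$.
\item\label{t:simple} If $f$ is simple with Coxeter number $h$, then
\[
\Ztop(s)=\frac1{s+1}-\frac{\kappa s}{(s+1)(s+\lambda+1/h)},
\]
where $\kappa>0$ is given in Table~\ref{tab:kappa}. In particular,
$-\lambda-1/h$ is a simple pole, and it is the only pole less than $-\lambda$.
\end{enumerate}
\end{thm}

Every integer $h\ge2$ is the Coxeter number of $A_{h-1}$. Using \cite{SV04} for
$n=2$, we thus obtain the following.

\begin{cor}
Equation \eqref{eq:conj} holds for all $n\ge2$.\qed
\end{cor}

\subsection*{Non-simple germs}

The invariance of hyperplane sections mentioned in the introduction comes here
from the familiar action of reparametrisations on arcs.

\begin{prop}\label{prop:arcs}
If $f$ has a weighting $(w,d)$ of ratio at most $\lambda$, then for all $m\ge1$,
the volume $\mu\{\gamma\in\cL:\ord f(\gamma)\ge m\}$ has depth at most
$\lambda(m+1)+n$.
\end{prop}
\begin{proof}
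For $\gamma\in\cL$, let $\theta(\gamma)$ be the minimum of $\ord(\gamma_i)/w_i$
over all $i$ with $w_i>0$. Then $\ord f(\gamma)\ge d\,\theta(\gamma)$. The arcs
with $\theta(\gamma)\ge m/d$ therefore all satisfy $\ord f(\gamma)\ge m$. They
are defined by $\ord\gamma_j\ge\max(1,\lceil w_jm/d\rceil)$ for all $j$, so
their volume has depth at most $|w|m/d+n\le\lambda m+n$.

Divide the remaining arcs into finitely many pieces according to the value
$\theta<m/d$ of $\theta(\gamma)$ and the least index $i$ at which the minimum is
attained. Fix a non-empty piece and let $b=w_i\theta\in\NN$. The piece is
defined by
\[
\ord\gamma_i=b,\qquad \ord\gamma_j\ge a_j\quad(j\ne i),
\]
for certain $a_j\in\NN$ with $w_j\theta\le a_j\le w_j\theta+1$.

We compute modulo $t^l$ for large $l$. There are a unique $c\in\CC^\times$ and a
unique polynomial $\varepsilon\in1+t\CC[t]$ of degree less than $l-b$ such that
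$\gamma_i\equiv c(t\varepsilon)^b$, and both depend algebraically on $\gamma_i$.
The substitution $t\mapsto\phi:=t\varepsilon$ is an automorphism of
$\CC[t]/t^l$ which preserves orders. Hence,
\[
(c,\varepsilon,y)\longmapsto\gamma,\qquad
\gamma_i=c\phi^b,\quad\gamma_j=y_j\circ\phi\quad(j\ne i)
\]
is an isomorphism from
$\CC^\times\times\CC^{l-b-1}\times\prod_{j\ne i}t^{a_j}\CC[t]/t^l$ onto our
truncated piece. With $ct^b$ inserted in position $i$, we have
$f(\gamma)\equiv f(ct^b,y)\circ\phi$. The condition $\ord f(\gamma)\ge m$ is
therefore independent of $\varepsilon$.

Put $y_j=t^{a_j}\eta_j$ and $e=\lceil d\theta\rceil\le m$. Since $(w,d)$ is a
weighting and $b,a_j\ge1$, the series $G:=t^{-e}f(ct^b,y)$ belongs to
$\CC[c,\eta][\![t]\!]$. The contribution of our piece is
\[
\LL^{-b-1-\sum a_j}\,
\mu\bigl\{(c,\eta)\in\CC^\times\times\fO^{n-1}:\ord G\ge m-e\bigr\}.
\]
By Lemma~\ref{lem:segers} with $k=n-1=2\lambda$, its depth is at most
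\[
\theta|w|+n+\lambda(m-e+1)\le\theta(|w|-\lambda d)+\lambda(m+1)+n
\le\lambda(m+1)+n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}(\ref{t:nonsimple})]
If $f$ is non-singular, then $\Ztop(s)=1/(s+1)$. Otherwise, since $\Ztop(s)$ is
invariant under changes of coordinates, Proposition~\ref{prop:weights} allows us
to apply Proposition~\ref{prop:arcs}. The coefficient of $T^m$ in $W_f(T)$ thus
has order at least $-\lambda m-C$ at $q=0$ for some constant $C$. Let
$s_0<-\lambda$ be rational. By Lemma~\ref{lem:poles} for the $q$-adic valuation,
$q^{-s_0}$ is not a pole of $W_f(T)$. By Lemma~\ref{lem:limit}, $s_0$ is not a
pole of $\Ztop(s)$.
\end{proof}

\subsection*{Simple germs}

The possible poles for (semi-)quasi-homogeneous singularities are well known,
see \cite{ZG01,BBV23}; we include the short argument. To exclude cancellation,
we then examine the behaviour at infinity, as is done for unipotent groups in
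\cite[Prop.~4.5]{Ros16}.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l}
\hline
type & $\Delta(u)$ for odd $n$ & $\kappa$ for odd $n$ & $\kappa$ for even $n$\\
\hline
$A_k$, $k$ odd & $(1-u^h)/(1-u)$ & $1-\frac1h$ & $\frac12+\frac1h$\\
$A_k$, $k$ even & $(1-u^h)/(1-u)$ & $1-\frac1h$ & $\frac12-\frac1{2h}$\\
$D_k$, $k$ odd & $(1+u^{k-1})(1+u)$ & $\frac12+\frac1h$ & $1-\frac1h$\\
$D_k$, $k$ even & $(1+u^{k-1})(1+u)$ & $\frac12+\frac1h$ & $1+\frac2h$\\
$E_6$ & $\Phi_3\Phi_{12}$ & $\frac12$ & $\frac12$\\
$E_7$ & $\Phi_2\Phi_{18}$ & $\frac7{18}$ & $\frac79$\\
$E_8$ & $\Phi_{30}$ & $\frac4{15}$ & $\frac8{15}$\\
\hline
\end{tabular}
\caption{The constants $\kappa$; here $\Phi_m$ is the $m$th cyclotomic
polynomial}\label{tab:kappa}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:top}(\ref{t:simple})]
We may assume that $f$ is in normal form. It is then weighted homogeneous of
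degree $d$ for positive integral weights $w$ with
$\sigma:=|w|/d=\lambda+1/h>1$. The map
$\gamma\mapsto(t^{w_1}\gamma_1,\dotsc,t^{w_n}\gamma_n)$ sends $\cL$ into itself,
multiplies volumes by $\LL^{-|w|}$, and increases $\ord f$ by $d$. Let $S$ be the
complement of its image in $\cL$, and let $V_m$ be the virtual Poincar\'e
polynomial of $\mu(S\cap\{\ord f\ge m\})$. Then
\[
(1-q^{-|w|}T^d)\,W_f(T)=q^n\sum_{m=0}^\infty(V_m-V_{m+1})T^m.
\]
Every $\gamma\in S$ satisfies $\ord\gamma_i\le w_i$ for some $i$, and the
Jacobian ideal of $f$ contains a power of each coordinate. Hence, $\ord\nabla f$
is bounded on $S$, and (H) gives $V_{m+1}=q^{-1}V_m$ for large $m$. It follows
that $(1-q^{-1}T)(1-q^{-|w|}T^d)W_f(T)$ is a polynomial in $T$. Since
$q^nV_0=1-q^{-|w|}$, it also follows that $W_f(1)=1$.

By Lemma~\ref{lem:limit}, $(s+1)(s+\sigma)\Ztop(s)$ is a polynomial and
$\Ztop(0)=1$. As $E_\emptyset^\circ$ is empty, \eqref{eq:top} has negative
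degree. Therefore,
\[
\Ztop(s)=\frac{\sigma+(1-\kappa)s}{(s+1)(s+\sigma)},\qquad\text{where}\quad
1-\kappa=\lim_{s\to\infty}s\Ztop(s)=\sum_{i\in J}\frac{\chi(E_{\{i\}}^\circ)}{N_i}.
\]
This is the asserted formula, and it remains to compute $\kappa$. Let
$\Delta(u)=\det(1-uM)$, where $M$ is the monodromy on the middle cohomology of
the Milnor fibre. A'Campo's formula \cite{AC75} states that
\[
\prod_{i\in J}(1-u^{N_i})^{\chi(E_{\{i\}}^\circ)}=(1-u)\,\Delta(u)^{(-1)^{n-1}}.
\]
The polynomials $1-u^m$ are multiplicatively independent, so we may define
$\beta\bigl(\prod_m(1-u^m)^{c_m}\bigr)=\sum_mc_m/m$. Then
$\kappa=(-1)^n\beta(\Delta)$. For odd $n$, the eigenvalues of $M$ are those of a
Coxeter element, and adding a square to $f$ replaces $\Delta(u)$ by
$\Delta(-u)$, see \cite[Vol.~II, \S\S2--3]{AGV}. The entries of
Table~\ref{tab:kappa} now follow from $\beta(1+u^m)=-1/(2m)$ and
$\beta(\Phi_m)=m^{-1}\prod_{\ell\mid m}(1-\ell)$, where $m\ge2$ in the latter
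formula and $\ell$ runs over primes.
\end{proof}

\section{Igusa's zeta functions}\label{s:padic}

We turn to the arithmetic case. Let $K$, $X$, $f$, and $\omega$ be as in
\S\ref{ss:volumes}. By a \textbf{simple point}, we mean a zero of $f$ in $X$ at
which the Taylor series of $f$ is simple. Fix $c\ge1$ such that $\omega$ is
trivial on $\Gamma:=1+\pi^c\fO$. For a compact open set $U\subset X$ and
$z\in K^\times$, let
\[
V(U,z):=\mu\{x\in U:f(x)\in z\Gamma\}.
\]

\begin{defn}
We call $U$ \textbf{tame} if there exists $C$ such that $V(U,z)$ has depth at
most $\lambda\ord z+C$ for all $z\in K^\times$.
\end{defn}

\begin{thm}\label{thm:padic}
Let $n\ge3$. Every pole of $Z_X(s,\omega)$ with real part less than $-\lambda$ is
simple and has real part $-\lambda-1/h$, where $h$ is the Coxeter number of a
simple point. If there are no simple points, then $X$ is tame.
\end{thm}

We first record two consequences. The second one is Segers's prediction.

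\begin{cor}\label{cor:congruence}
Let $n\ge3$ and let $f\in\fO[x_1,\dotsc,x_n]$ be non-zero without simple points
in $\fO^n$. There exists $C$ such that for all $m\ge1$, the number of solutions
of $f\equiv0$ in $(\fO/\pi^m)^n$ lies in $q^{\lceil(n+1)m/2\rceil-C}\ZZ$.
\end{cor}
\begin{proof}
This number is $q^{nm}\bigl(1-\sum_zV(\fO^n,z)\bigr)$, where $z$ runs over
representatives of the cosets $z\Gamma$ with $0\le\ord z<m$. Now use that
$\fO^n$ is tame and that $n-\lambda=(n+1)/2$.
\end{proof}

\begin{cor}
Equation \eqref{eq:conj} holds with $\cP_n^K$ in place of $\cP_n$ for all
$n\ge2$ and all $K$.
\end{cor}
\begin{proof}
The case $n=2$ is in \cite{Seg06a}. By Theorem~\ref{thm:padic}, it remains to
realise each $h\ge2$ for $n\ge3$. For an $\fO$-valued $f$ on $X$, in any number
of variables, let
\[
R_f(T):=(1-q^{-1}T)\sum_{m\ge0}\mu\{\ord f\ge m\}T^m
=(1-q^{-1}T)\frac{\mu(X)-TZ_X(s,1)}{1-T}.
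\]
Away from $T=q$, the poles of $R_f$ and $Z_X(s,1)$ coincide. Let $\Psi$ be an
additive character of $K$ which is trivial on $\fO$ but not on $\pi^{-1}\fO$. By
Fourier inversion,
\[
R_f(T)=\sum_{\xi\in K/\fO}(q^{-1}T)^{m(\xi)}\int_X\Psi(\xi f)\,\mathrm d\mu,
\qquad m(\xi):=\max(0,-\ord\xi).
\]
As $\int_{\fO^2}\Psi(\xi y_1y_2)\,\mathrm d\mu=q^{-m(\xi)}$, we get
$R_{f+y_1y_2}(T)=R_f(q^{-1}T)$ on $X\times\fO^2$. Adding $y_1y_2$ thus shifts
the poles of $R_f$ by $-1$ in terms of $s$. For odd $n$, start from $x^h$ on
$\fO$. For even $n$ and $h\ge3$, start from a function of two variables with a
pole of real part $-1/2-1/h$. For even $n$ and $h=2$, start from $x_1x_2$ on
$\fO^2$, for which $R_f$ has a pole at $T=q$.
\end{proof}

Tameness is preserved by finite disjoint unions. Neither tameness nor the poles
of $Z_U(s,\omega)$ are affected if we multiply $f$ by a non-zero constant or
apply a change of coordinates whose Jacobian has constant absolute value. When
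working near a point, we may therefore assume that this point is the origin and
that $f\in\fO\langle x\rangle$, where $\fO^n$ stands for an arbitrarily small
neighbourhood.

\subsection*{Integrating over hyperplane sections}

Reparametrisations are not available in mixed characteristic. We replace them by
local symmetries of a resolution, in the spirit of Igusa's proof that his zeta
function vanishes for almost all characters if $0$ is the only critical value
\cite{Igu00}. It is important that $\epsilon$ below does not depend on $D$ and
that $C$ does not depend on $u_0$.

\begin{lemma}\label{lem:key}
Let $0\ne G\in\fO\langle u,y_1,\dotsc,y_{n-1}\rangle$. There exists
$\epsilon\in(0,1]$ with the following property. For every compact open set
$D\subset\fO^{n-1}$ and every $r\ge1$, there exists $C$ such that
\[
\mu\bigl\{(u,y)\in u_0(1+\pi^r\fO)\times D:G(u,y)\in z\Gamma\bigr\}
\]
has depth at most $\ord u_0+\lambda\ord z+C$ for all $z,u_0\in K^\times$ with
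$|u_0|\le\epsilon$.
\end{lemma}
\begin{proof}
By resolution of singularities for $uG$ (see \cite{Hir64} and
\cite[(2.1)]{Seg06a}), there are a compact $K$-analytic manifold $Y$ and an
analytic map $\varrho\colon Y\to\fO^n$ with the following properties. It is
bianalytic over the complement of the zero set of $uG$, and around each point of
$Y$, there are coordinates $v=(v_1,\dotsc,v_n)$ centred at that point in which
$(uG)\circ\varrho$ and the Jacobian of $\varrho$ are units times monomials. By
unique factorisation, on a small polydisc,
\[
u\circ\varrho=\varepsilon_1v^{A},\qquad
G\circ\varrho=\varepsilon_2v^{A'},\qquad
\operatorname{Jac}\varrho=\varepsilon_3v^{A''}
\]
for nowhere vanishing analytic functions $\varepsilon_i$. At a zero of
$u\circ\varrho$, we may assume that $A_1>0$. After replacing $v_1$ by
$v_1(\varepsilon_1/\varepsilon_1(0))^{1/A_1}$ and shrinking the polydisc, we may
also assume that $\varepsilon_1$ is constant. Finitely many such polydiscs
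$\Omega_j$ cover the zero set of $u\circ\varrho$. By compactness, they cover
$\{|u\circ\varrho|\le\epsilon\}$ for some $\epsilon\in(0,1]$.

Given $D$, let $\phi_z(u):=\mu\{y\in D:G(u,y)\in z\Gamma\}$. This is a locally
constant function of $u\in\fO$. We claim that there exists $e\ge r$, independent
of $z$, such that
\begin{equation}\label{eq:invariance}
\phi_z(\gamma u)=\phi_z(u)\qquad(\gamma\in1+\pi^e\fO,\ |u|\le\epsilon).
\end{equation}
Partition $\varrho^{-1}(\{|u|\le\epsilon\}\times D)$ into compact open sets
$Y_j\subset\Omega_j$. On $\{|u|\le\epsilon\}$, the measure
$\phi_z(u)\,\mathrm du$ is the sum over $j$ of the images under $u\circ\varrho$
of the measures $|\varepsilon_3v^{A''}|\,\mathrm dv$ on the sets
$Y_j\cap\{G\circ\varrho\in z\Gamma\}$. Fix $j$, and consider the map
$v_1\mapsto\delta v_1$ on $\Omega_j$ for $\delta\in1+\pi^{e'}\fO$, where
$e'\ge c$. By uniform continuity, if $e'$ is large, then this map preserves
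$Y_j$, the function $|\varepsilon_3|$, and the class of $\varepsilon_2$ modulo
$\Gamma$. It then preserves the $j$th measure and the $j$th set, for all $z$ at
once, and it multiplies $u\circ\varrho$ by $\delta^{A_1}$. The powers
$\delta^{A_1}$ form an open subgroup of $\fO^\times$. The measure
$\phi_z(u)\,\mathrm du$ on $\{|u|\le\epsilon\}$ is invariant under the
intersection of these finitely many subgroups, and \eqref{eq:invariance}
follows.

Next, write $D$ as a disjoint union of balls $y^0+\pi^\rho\fO^{n-1}$. If
$z\notin\fO$, then $\phi_z=0$. Otherwise, apply Lemma~\ref{lem:segers} to
$G(u,y^0+\pi^\rho\eta)-z\in\fO\langle\eta\rangle$ with $m=\ord z+c$. We find
that for every $u$, the depth of $\phi_z(u)$ is at most
$(n-1)\rho+\lambda(\ord z+c+1)$. By \eqref{eq:invariance}, the volume in the
statement is $q^{-\ord u_0-e}$ times a sum of $q^{e-r}$ values of $\phi_z$.
\end{proof}

\begin{prop}\label{prop:punctured}
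Every point $P\in X$ has a neighbourhood $N$ such that all compact open subsets
of $N\setminus\{P\}$ are tame.
\end{prop}
\begin{proof}
Let $P=0$ and $f\in\fO\langle x\rangle$. Apply Lemma~\ref{lem:key} to $G=f$ with
$u=x_i$ for each $i$. Let $\epsilon$ be the least of the resulting numbers, and
let $N=\{x:\max_i|x_i|\le\epsilon\}$. A compact open subset of $N\setminus\{0\}$
is a finite disjoint union of balls not containing $0$. On each of these, some
coordinate $x_i$ ranges over a set of the form $u_0(1+\pi^r\fO)$ with $r\ge1$.
Such a ball is tame by Lemma~\ref{lem:key}.
\end{proof}

\subsection*{Weighted boxes}

Let $0\ne f\in\fO\langle x\rangle$ have a weighting $(w,d)$. For $a\ge0$, define
the compact open neighbourhood $B_a:=\prod_i\pi^{aw_i}\fO$ of the origin, and
let $S:=B_0\setminus B_1$. Set
\[
g(u,x):=u^{-d}f(u^{w_1}x_1,\dotsc,u^{w_n}x_n)\in\fO\langle u,x\rangle.
\]
Then $f_0(x):=g(0,x)$ is the initial form of $f$. Rescaling the coordinates
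gives
\begin{equation}\label{eq:shell}
V(B_a\setminus B_{a+1},z)
=q^{-a|w|}\,\mu\{x\in S:g(\pi^a,x)\in\pi^{-ad}z\Gamma\}.
\end{equation}
Since $\ord f\ge ad$ on $B_a$, the volume $V(B_{a_0},z)$ is the sum of the
volumes \eqref{eq:shell} over $a_0\le a\le\ord(z)/d$.

\begin{prop}\label{prop:box}
If $|w|/d\le\lambda$, then $B_{a_0}$ is tame for all sufficiently large $a_0$.
\end{prop}
\begin{proof}
It suffices to find $C$ such that for all large $a$ and all $z'\in K^\times$,
\begin{equation}\label{eq:claim}
\mu\{x\in S:g(\pi^a,x)\in z'\Gamma\}\text{ has depth at most }\lambda\ord z'+C.
\end{equation}
Indeed, \eqref{eq:shell} then has depth at most
$a|w|+\lambda(\ord z-ad)+C\le\lambda\ord z+C$.

Choose $r\ge c$ so large that whenever $w_i>0$, the map
$\gamma\mapsto\gamma^{w_i}$ is a bijection from $1+\pi^r\fO$ onto
$H_i:=1+w_i\pi^r\fO$. Divide $S$ into finitely many pieces according to the
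least $i$ with $\ord x_i<w_i$ and the coset $\xi H_i$ containing $x_i$. Such a
piece is $\xi H_i\times D$, where
$D=\prod_{j<i}\pi^{w_j}\fO\times\prod_{j>i}\fO$. The formulae
\[
x_i=\gamma^{w_i}\xi,\qquad x_j=\gamma^{w_j}y_j\quad(j\ne i)
\]
define a bijection $(1+\pi^r\fO)\times D\to\xi H_i\times D$ whose Jacobian has
constant absolute value $|w_i\xi|$. Let $G(u,y)$ be obtained from $g(u,x)$ by
setting $x_i=\xi$ and $x_j=y_j$. As $w_i>0$, distinct monomials of $f$ give
distinct monomials of $G$, so $G\ne0$. We have
$g(\pi^a,x)=\gamma^dG(\pi^a\gamma,y)$ and $\gamma^d\in\Gamma$. After
substituting $u=\pi^a\gamma$, the contribution of our piece to \eqref{eq:claim}
becomes
\[
|w_i\xi|\,q^a\,\mu\bigl\{(u,y)\in\pi^a(1+\pi^r\fO)\times D:G(u,y)\in z'\Gamma\bigr\}.
\]
Lemma~\ref{lem:key} gives the required bound as soon as $|\pi^a|\le\epsilon$.
\end{proof}

\begin{lemma}[{Cf.~\cite{ZG01}}]\label{lem:simplebox}
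Suppose that $f_0$ has no critical point other than the origin. Then for all
sufficiently large $a_0$, the function
$(1-q^{-1}T)(1-q^{-|w|}T^d)Z_{B_{a_0}}(s,\omega)$ is a polynomial in $T$.
\end{lemma}
\begin{proof}
As $S$ is compact and $0\notin S$, we can choose $\rho$ such that
$\ord\nabla f_0<\rho$ on $S$ and such that $S$ is a union of balls
$x^0+\pi^\rho\fO^n$. Fix one of them and let $j=\ord\nabla f_0(x^0)$. For
$a\ge2\rho$, the coefficients of $g(\pi^a,x)$ and $f_0(x)$ agree modulo
$\pi^{2\rho}$. By (H), applied to $g(\pi^a,x)-z$ for $z\in\fO$, the function
$g(\pi^a,\cdot)$ maps Haar measure on our ball to the uniform measure of mass
$q^{-n\rho}$ on $f_0(x^0)+\pi^{\rho+j}\fO$. Hence,
\[
Z':=\int_S\omega(\ac g(\pi^a,x))\,|g(\pi^a,x)|^s\,\mathrm d\mu
\]
does not depend on $a\ge2\rho$ and is a linear combination of integrals of
$\omega(\ac z)|z|^s$ over balls in $\fO$. In particular, $(1-q^{-1}T)Z'$ is a
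polynomial. For $a_0\ge2\rho$, we have
$Z_{B_{a_0}}(s,\omega)=\sum_{a\ge a_0}(q^{-|w|}T^d)^aZ'$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Call a compact open set \textbf{special} if, in suitable coordinates around a
simple point, it is a box $B_{a_0}$ as in Lemma~\ref{lem:simplebox} with
$|w|/d=\lambda+1/h$. Every $P\in X$ has arbitrarily small compact open
neighbourhoods which are tame or special. This is clear if $f(P)\ne0$. If $P$ is
a non-singular zero, use $f$ as a coordinate and recall that $\lambda\ge1$. If
$P$ is a singular zero, combine Proposition~\ref{prop:weights} with
Proposition~\ref{prop:box} and Lemma~\ref{lem:simplebox}.

Partition $X$ into finitely many compact open sets $U$, each contained in the
neighbourhood $N$ of some point $P$ from Proposition~\ref{prop:punctured}. If
$P\notin U$, then $U$ is tame. If $P\in U$, choose a tame or special
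neighbourhood $B\subset U$ of $P$; then $U\setminus B$ is tame. Thus, $X$ is a
finite disjoint union of tame and special sets. If there are no simple points,
then $X$ is tame.

Let $U$ be tame. The coefficient of $T^m$ in $Z_U(s,\omega)$ is
$\sum_{\xi\in\fO^\times/\Gamma}\omega(\xi)V(U,\pi^m\xi)$. Let $v$ be an extension
of the $p$-adic valuation to the algebraic numbers, normalised by $v(q)=1$. If
$s_0$ is a pole, then $T_0=q^{-s_0}$ satisfies $T_0^N=q^\nu$ for some
$\nu,N\in\NN$, so that $v(T_0)=\nu/N=-\Real(s_0)$. Lemma~\ref{lem:poles} shows
that $\Real(s_0)\ge-\lambda$. Finally, by Lemma~\ref{lem:simplebox}, the poles
with real part less than $-\lambda\le-1$ contributed by a special set are simple
and have real part $-\lambda-1/h$.
\end{proof}

\begin{rem}
For a weighted homogeneous isolated singularity, $-|w|/d$ is a root of the
Bernstein--Sato polynomial. Theorems~\ref{thm:top} and~\ref{thm:padic} therefore
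confirm the strong monodromy conjecture, in every dimension, for the poles with
real part less than $-(n-1)/2$.
\end{rem}

\section{Open questions}\label{s:questions}

Laeremans and Veys~\cite{LV99} proved that a pole of $\Ztop(s)$ of the maximal
order $n$ is of the form $-1/h$ for some $h\in\NN$. Their result and
Theorem~\ref{thm:top} answer the cases $k=n$ and $k=1$ of the following.

\begin{question}
Let $s_0\ne-1$ be a pole of $\Ztop(s)$ of order $k$ with $s_0<-(n-k)/2$. Is
$s_0=-(n-k)/2-1/h$ for an integer $h\ge2$?
\end{question}

Lemma~\ref{lem:segers} is valid in any characteristic. In contrast, the proofs
of Proposition~\ref{prop:arcs} and Lemma~\ref{lem:key} extract roots of units,
and the latter also relies on resolution of singularities.

\begin{question}
Does Corollary~\ref{cor:congruence} hold over $\mathbf F_q[\![t]\!]$, at least
if the characteristic is large compared with the degree of $f$?
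\end{question}

\end{document}
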